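\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\M}{\mathcal M}
\newcommand{\Mt}{\widetilde{\mathcal M}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\Hi}{\mathcal H}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Tc}{\mathcal T}
\newcommand{\h}{\mathfrak h}
\newcommand{\R}{\mathbb R}
\newcommand{\co}{\mathbb C}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\db}{\bar\partial}
\newcommand{\nb}{\overline\nabla}
\newcommand{\Khat}{\hat K}
\newcommand{\cs}{\mbox{\upshape C}\ensuremath{{}^*}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
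\newcommand{\ip}[2]{\langle#1\vert#2\rangle}
\newcommand{\kb}[2]{\lvert#1\rangle\langle#2\rvert}
\DeclareMathOperator{\dom}{dom}

\title[Quantizing multiply connected manifolds]
{A Short Route to the Quantization of Multiply Connected Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If the symplectic form of a compact K\"ahler manifold lifts to an exact form,
then the Toeplitz maps of the universal cover are defined for all small
$\hbar>0$. I give short proofs of Hawkins' results that these maps form a strict
quantization and generate corners of stabilized twisted group \cs-algebras.
The main tools are a quadratic form inequality and Berezin's polarization
argument. One point requires a qualification. Continuity on a whole interval of
small $\hbar$ turns out to be equivalent to continuity of the twisted group
algebras. I prove the latter for exact groups. The original proof for arbitrary
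groups has a gap, which I do not close. For an arbitrary fundamental group I
obtain a strict quantization over a closed set of $\hbar$ that omits as little
measure as one likes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A compact phase space is particular about Planck's constant. Its
Berezin-Toeplitz quantization \cite{ber,bms} starts from a line bundle of
curvature $\omega/\hbar$, and such a bundle exists for at most a discrete set of
$\hbar\neq0$. The noncommutative torus has no such scruples. The explanation is
that it comes from quantizing the plane, where the symplectic form is exact, and
then keeping only the periodic observables.

Klimek and Lesniewski \cite{kl} treated surfaces of higher genus in the same
manner, while Natsume and Nest \cite{nn} built quantum surfaces out of twisted
group algebras. Hawkins \cite{haw} connected these ideas and extended them to
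every compact K\"ahler manifold whose symplectic form becomes exact on the
universal cover. His main theorem says that this ``covering construction'' is a
strict quantization \cite[Thms.~7.10, 7.11]{haw}, whose algebras consist of the
compact operators on Hilbert modules over twisted \cs-algebras of the fundamental
group \cite[Thm.~6.13(1)]{haw}.

His proof is long. It develops elliptic theory for bundles of Hilbert
\cs-modules, classifies such bundles, proves an ampleness theorem by blowing up
points, reconstructs bundles from their sections, and studies a family of traces.
My purpose is to do without all of these. The analysis below concerns one line
bundle and an ordinary $L^2$ space, and no result of \cite{haw} is assumed.

\subsection{Notation}
Throughout, $\M$ is a compact, connected K\"ahler manifold with symplectic form
$\omega$, universal covering $\pi:\Mt\to\M$, and deck group $\G$. I assume that
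$\pi^*\omega=dA$ for a real $1$-form $A$. Functions on $\M$ are regarded as
$\G$-invariant functions on $\Mt$, and integrals use the K\"ahler volume.
Inner products are linear in the second argument, $\K$ denotes compact operators,
and the curvature of $\nabla$ is $i\nabla^2$.

In holomorphic coordinates with $\omega=i\sum_j d\zeta_j\wedge d\bar\zeta_j$ at a
given point, the forms $d\bar\zeta_j$ are orthonormal there, and
\begin{equation}\label{bracket}
\partial f\cdot\db g:=\sum_j\frac{\partial f}{\partial\zeta_j}
\frac{\partial g}{\partial\bar\zeta_j},\qquad
\{f,g\}=i\left(\partial f\cdot\db g-\partial g\cdot\db f\right).
\end{equation}
This is the Poisson bracket with the sign used in \cite{haw}.

\subsection{Strict Quantization}
A \emph{continuous field} with fibers $\A_x$ over a compact space $X$ is given by
a \cs-subalgebra of $\prod_x\A_x$, whose elements are called continuous sections.
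It must be a $\C(X)$-module, map onto every fiber, and have the property that
$x\mapsto\norm{a_x}$ is continuous for each section $a$. Over a locally compact
space one asks for this compatibly on compact subsets.

\begin{definition}
A \emph{strict quantization} of $\M$ is a continuous field over a closed set of
real numbers $\hbar$ that accumulates at $0$, with a bounded linear map $Q$ from
$\C(\M)$ to the bounded continuous sections, such that:
\begin{enumerate}
\item the elements $Q_\hbar(f)$ generate the fiber at $\hbar$;
\item $Q_0$ is an isomorphism of $\C(\M)$ with the fiber at $0$;
\item for smooth $f$ and $g$, the section $[Q(f),Q(g)]-i\hbar Q(\{f,g\})$ is
$\hbar$ times a continuous section that vanishes at $0$.
\end{enumerate}
\end{definition}
This is the notion used in \cite{haw}.

\subsection{The Covering Construction}
Fix a Hermitian holomorphic line bundle $L_0$ on $\M$, with Chern connection
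$\nabla_0$. (A density-valued inner product, as allowed in \cite{haw}, can be
divided by the volume form.) For $s\in\R$, let $L_s$ be $\pi^*L_0$ with the
connection $\nabla_0-isA$. This adds $s\pi^*\omega$ to the curvature, so $L_s$ is
again holomorphic. All the $L_s$ have the same space $L^2$ of square-integrable
sections. Let $\Pi_s$ be the orthogonal projection onto the subspace $H_s$ of
holomorphic sections of $L_s$.

\begin{definition}
The \emph{Toeplitz operator} of $f\in\C(\M)$ is $T_s(f):=\Pi_sf\Pi_s$. The
\emph{Toeplitz algebra} $\A_s$ is the \cs-algebra generated by these operators.
At $s=\infty$, put $\A_\infty:=\C(\M)$ and $T_\infty(f):=f$.
\end{definition}

The curvature of $L_0\otimes\wedge^{\mathrm{top}}T^{1,0}\M$ defines, by way of the
metric, a Hermitian endomorphism $\Khat$ of the $(0,1)$-forms. Extend it to all
$(0,q)$-forms as a derivation, and let $\kappa$ be its supremum norm on
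$(0,1)$-forms. I work with $s=\hbar^{-1}>\kappa$. This includes the range
$s>\norm\Khat$ of \cite{haw}.

\subsection{Prelude}\label{prelude}
The group $\G$ acts projectively on $L_s$, and so determines a reduced twisted
group \cs-algebra $\B_s$. Here is what I prove.
\begin{itemize}
\item For every $s>\kappa$, $\A_s=\K_{\B_s}(\Hi_s)$, where $\Hi_s$ is the Hilbert
$\B_s$-module of holomorphic sections. In fact the Toeplitz operators are already
dense in this algebra. For large $s$, $\Hi_s$ is full, so $\A_s$ is Morita
equivalent to $\B_s$. (In \cite{haw} the equality is obtained for large $s$, and
fullness is left open in general.)
\item For every $\G$, the maps $T_s$ give a strict quantization, with remainder
$O(\hbar^2)$, over a closed set of parameters with arbitrarily small complement.
\item The $\A_s$ form a continuous field over the whole of $(\kappa,\infty]$
whenever the $\B_s$ form a continuous field, and in particular whenever $\G$ is
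exact. For large $s$, continuity of $\B_s$ is also necessary.
\end{itemize}

The last item falls short of the statement in \cite{haw}, which has no condition
on $\G$, and I should say why. That statement rests on \cite[Thm.~2.7]{haw}, which
asserts that the $\B_s$ are continuous for every discrete group. The proof forms a
central extension $\tilde\G$ of $\G$ by $\R$. It obtains an upper semicontinuous
field whose fiber at $s$ is the quotient of $\mathrm C^*_{\mathrm r}(\tilde\G)$ by
the ideal generated by the functions vanishing at $s$. It then identifies this
quotient, without argument, with its image $\B_s$ on $l^2(\G)$. But the
injectivity of the map from the quotient to $\B_s$ is equivalent to the continuity
being proved (compare Lem.~\ref{criterion}). The canonical trace does not help,
because it is only known to be faithful on the image.

This is a real difficulty. The analogous identification for reduced crossed
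products of continuous fields is valid for all fields if and only if the group is
exact \cite{kw}, and there are groups that are not exact (see \cite{osa}).
Natsume, Nest, and Peter \cite{nnp} also assume exactness in their quantization of
symplectic manifolds with $\pi_2=0$. The condition is mild: it holds for
amenable groups, hyperbolic groups, and linear groups \cite{bo,ghw}, and I know of
no compact K\"ahler manifold whose fundamental group violates it.
\medskip

Section~\ref{twist} sets up the twisted algebras. Section~\ref{toeplitz} contains
the estimates. I begin from the spectral gap, as Hawkins does, but a scalar
inequality replaces his commutation of derivatives through a resolvent. Related
estimates are obtained from Bergman kernel expansions in \cite{bmmp,cp,kmm}, for
integer powers of a line bundle.

Section~\ref{morita} identifies $\A_s$. The idea there is Berezin's \cite{ber}: a
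kernel that is holomorphic in one variable and antiholomorphic in the other is
determined by its diagonal. This has long been used to prove density of Toeplitz
operators, for compact manifolds \cite{bms}, for Bergman spaces \cite{eng}, and in
the von Neumann algebras of Fuchsian groups \cite{rad}. I apply it in the operator
norm to kernels summed over $\G$. Section~\ref{quantization} assembles the
quantization.

\section{The Twist}\label{twist}
\subsection{Projective Action}
The construction of the action is standard; I follow the conventions of
\cite{haw}. Since $\Mt$ is simply connected, there are real functions $\phi_\g$
with $d\phi_\g=A-\g^*A$ and $\phi_e=0$. The unitary operators
\[
U_\g\psi=\psi\cdot\g:=e^{is\phi_\g}\g^*\psi
\]
commute with $\nabla_0-isA$, and hence with $\Pi_s$. The function
$c(g,\g):=\phi_\g+\g^*\phi_g-\phi_{g\g}$ has zero differential, so it is a
constant, and
\[
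(\psi\cdot g)\cdot\g=\sigma_s(g,\g)\,\psi\cdot(g\g),\qquad \sigma_s:=e^{isc}.
\]
Define unitaries on $l^2(\G)$ by $[g]_s\delta_\g:=\sigma_s(g,\g)\delta_{g\g}$.
Their closed span is the reduced twisted group \cs-algebra $\B_s$.

Choose a relatively compact Borel fundamental domain $F\subset\Mt$ with nonempty
interior, and let $\h\subset L^2$ be the space of sections vanishing off $F$. For
each $s$, I identify
\begin{equation}\label{identification}
\h\otimes l^2(\G)\cong L^2,\qquad u\otimes\delta_\g\mapsto u\cdot\g .
\end{equation}
This depends on $s$, but it is unitary and so has no effect on norms. A function
$f\in\C(\M)$ acts as $f\otimes1$. For a compactly supported section $u$, define
$V_u:l^2(\G)\to L^2$ by $V_u\delta_\g:=u\cdot\g$. Evaluating on simple tensors
shows that, for $u,v\in\h$,
\begin{equation}\label{rankone}
\kb uv\otimes[g]_s=V_u[g]_sV_v^*=V_{u\cdot g}V_v^* .
\end{equation}

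\subsection{Continuity}
Let $J$ be a compact interval, possibly a single point. Families of operators
indexed by $s\in J$ always carry the supremum norm.

\begin{definition}
$\Sc_J$ is the closure of the set of finite sums
$s\mapsto\sum_g m_g(s)\otimes[g]_s$ with $m_g\in\C(J,\K(\h))$. Likewise, $\B_J$ is
the closure of such sums with scalar coefficients $m_g\in\C(J)$.
\end{definition}
Both are \cs-algebras of strongly continuous families. The functions $f\otimes1$
are multipliers of $\Sc_J$, and $\Sc_{\{s\}}=\K(\h)\otimes\B_s$.

\begin{definition}
A number $s_0$ is \emph{tame} if $s\mapsto\norm{\sum_ga(g)[g]_s}$ is continuous at
$s_0$ for every finitely supported $a:\G\to\co$.
\end{definition}
To say that the $\B_s$ form a continuous field is to say that all numbers are
tame.

\begin{lem}\label{criterion}
In a \cs-algebra of bounded, strongly continuous families over $J$, the functions
$s\mapsto\norm{b_s}$ are lower semicontinuous. They are all continuous at $s_0$ if
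and only if $b_{s_0}=0$ implies $\lim_{s\to s_0}\norm{b_s}=0$. If $s_0$ is tame,
then this holds in $\Sc_J$.
\end{lem}
\begin{proof}
The norm is a supremum of the continuous functions $\norm{b_s\eta}$,
$\norm\eta=1$. Next, $\limsup_{s\to s_0}\norm{b_s}$ is a \cs-seminorm. If it
vanishes on the kernel of evaluation at $s_0$, then it descends to the image of
that evaluation, and is therefore at most $\norm{b_{s_0}}$. The converse is
obvious.

Let $s_0$ be tame. Freezing coefficients at $s_0$ shows that norms in $\B_J$ are
continuous at $s_0$. The criterion just proved can be checked entry by entry, so
it passes to matrices over $\B_J$. Near $s_0$, any element of $\Sc_J$ is uniformly
approximated by finite sums with constant, finite rank coefficients, and these are
matrices over $\B_J$.
\end{proof}

By Ozawa's theorem (\cite{oza}, \cite[Thm.~5.1.6]{bo}), $\G$ is exact if and only
if the following holds. For each finite $E\subset\G$ and $\epsilon>0$, there are a
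finite $S\subset\G$ and unit vectors $\xi_\g\in l^2(S\g)$ such that
$\norm{\xi_{g\g}-\xi_\g}\leq\epsilon$ for all $g\in E$ and $\g\in\G$. The next
proof is the operator norm localization argument of \cite{ctwy,sak}.

\begin{lem}\label{exact}
If $\G$ is exact, then every real number is tame.
\end{lem}
\begin{proof}
Let $a_s=\sum_ga(g)[g]_s$, and choose $S$ and $\xi$ with $E$ the support of $a$.
The isometry $W\delta_\g:=\delta_\g\otimes\xi_\g$ satisfies
\[
\norm{Wa_s-(a_s\otimes1)W}\leq\epsilon\norm a_1 ,
\]
and its range lies in $\bigoplus_{z\in\G}l^2(S^{-1}z)\otimes\delta_z$. The unitary
$\delta_\g\mapsto\sigma_s(\g,z)\delta_{\g z}$ commutes with $a_s$ and carries
$l^2(S^{-1})$ onto $l^2(S^{-1}z)$. So, if $N(s)$ is the norm of the restriction of
$a_s$ to $l^2(S^{-1})$, then
\[
N(s)\leq\norm{a_s}\leq N(s)+\epsilon\norm a_1 .
\]
As $S$ is finite, $N$ is continuous. Thus $\norm{a_s}$ is a uniform limit of
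continuous functions.
\end{proof}

\section{The Toeplitz Construction}\label{toeplitz}
From now on, $s>\kappa$ and $t:=s-\kappa$.

\subsection{The Dolbeault Operator}
Let $D_s=\db+\db^*$ act on $L_s$-valued $(0,*)$-forms over $\Mt$, and let $\nb$ be
the $(0,1)$ part of the covariant derivative on such forms. I need two classical
facts. First, since $\Mt$ is complete, $D_s$ and its powers are essentially
self-adjoint on compactly supported smooth forms, and $e^{irD_s}$ enlarges
supports by a distance of at most $\abs r$ \cite{che}. Second, the Bochner-Kodaira
formula \cite[Prop.~3.71]{bgv} gives
\begin{equation}\label{BK}
\norm{D_s\alpha}^2=\norm{\nb\alpha}^2+\ip\alpha{(sq+\Khat)\alpha}
\end{equation}
for a compactly supported $(0,q)$-form $\alpha$. More generally, any $\C^1$ form
$\alpha$ with $\alpha$ and $\nb\alpha$ square-integrable lies in $\dom D_s$ and
satisfies \eqref{BK}. To see this, multiply by cutoff functions whose gradients
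tend uniformly to $0$, and apply \eqref{BK} to differences.

\begin{lem}\label{gap}
The kernel of $D_s$ is $H_s$, and $D_s^2\geq t$ on its orthogonal complement. In
particular, for $u\in\dom D_s$ of degree $0$,
\begin{equation}\label{hormander}
\norm{(1-\Pi_s)u}^2\leq t^{-1}\norm{\db u}^2 .
\end{equation}
\end{lem}
\begin{proof}
$D_s^2$ preserves degree, and $D_s^2\geq qt$ in degree $q$ by \eqref{BK}. So the
kernel has degree $0$, where $D_s=\db$. Since $D_s$ interchanges even and odd
forms, the nonzero spectrum of $D_s^2$ on even forms is the same as on odd forms,
and thus lies in $[t,\infty)$.
\end{proof}

The following is the usual finite propagation argument of coarse index theory
\cite{roe}; see \cite{kms} for spectral projections in the twisted setting.

\begin{lem}\label{projection}
For every compact interval $J\subset(\kappa,\infty)$, the family $\Pi$ belongs to
$\Sc_J$.
\end{lem}
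\begin{proof}
Take an even Schwartz function
$\vartheta(\lambda)=\int_{-1}^1\hat\vartheta(r)e^{ir\lambda}dr$ with
$\vartheta(0)=1$. Let $P_s$ be the restriction of $\vartheta(RD_s)$ to degree $0$.
By Lem.~\ref{gap}, $P_s\to\Pi_s$ uniformly on $J$ as $R\to\infty$. It suffices to
show that $P\in\Sc_J$ for fixed $R$.

$P_s$ commutes with the projective action and enlarges supports by at most $R$.
Hence, under \eqref{identification},
\[
P_s=\sum_gm_g(s)\otimes[g]_s,\qquad m_g(s):=1_FU_g^*P_s1_F,
\]
where $g$ runs over a finite set independent of $s$. Each $m_g(s)$ is compact by
ellipticity and Rellich's lemma, because $P_s$ maps $L^2$ boundedly into
$\dom D_s$.

The operator $1_FU_g^*$ is norm continuous in $s$, as $\phi_g$ is locally bounded.
So is $P_s1_F$, by Duhamel's formula,
\[
(e^{irD_s}-e^{irD_{s'}})1_F
=i\int_0^re^{i(r-\tau)D_s}(D_s-D_{s'})e^{i\tau D_{s'}}1_F\,d\tau .
\]
Indeed, $D_s-D_{s'}$ is $s-s'$ times a fixed bundle endomorphism, and for
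$\abs r\leq R$ this is only applied over the $R$-neighborhood of $F$, where it is
bounded.
\end{proof}

\subsection{Asymptotic Properties}
\begin{lem}\label{product}
For $f,g\in\C^2(\M)$ there is a constant $C$ such that, for all $s>\kappa$,
\[
\norm{T_s(f)T_s(g)-T_s(fg)+t^{-1}T_s(\partial f\cdot\db g)}\leq Ct^{-2}.
\]
Consequently, $[T_s(f),T_s(g)]=is^{-1}T_s(\{f,g\})+O(s^{-2})$ as $s\to\infty$.
\end{lem}
\begin{proof}
Let $\psi,\varphi\in H_s$ be unit vectors, and put
\[
\alpha:=D_s(g\psi)=\psi\,\db g,\qquad
\beta:=D_s(\bar f\varphi)=\varphi\,\db\bar f .
\]
Write $\Box$ for $D_s^2$ on $(0,1)$-forms. By Lem.~\ref{gap} and the spectral
theorem,
\[
\ip\varphi{(T_s(fg)-T_s(f)T_s(g))\psi}
=\ip{\bar f\varphi}{(1-\Pi_s)g\psi}=\ip\beta{\Box^{-1}\alpha}.
\]
Also $\ip\varphi{T_s(\partial f\cdot\db g)\psi}=\ip\beta\alpha$. So we must bound
$\ip\beta{Y\alpha}$, where $Y:=t^{-1}-\Box^{-1}$.

For $\lambda\geq t$ we have $0\leq t^{-1}-\lambda^{-1}\leq t^{-2}(\lambda-t)$.
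Therefore $Y\geq0$, and by \eqref{BK},
\[
t^2\ip\alpha{Y\alpha}\leq\norm{D_s\alpha}^2-t\norm\alpha^2
=\norm{\nb\alpha}^2+\ip\alpha{(\kappa+\Khat)\alpha}.
\]
Because $\psi$ is holomorphic, $\nb\alpha=\psi\,\nb\db g$. The right side is thus
at most $\norm{\nb\db g}_\infty^2+2\kappa\norm{\db g}_\infty^2$, whatever $s$ may
be. The same applies to $\beta$, and the Cauchy-Schwarz inequality for $Y$ gives
the first claim. The second follows from \eqref{bracket} and
$t^{-1}-s^{-1}=O(s^{-2})$.
\end{proof}

The remaining estimate uses peak sections (compare \cite{tia}), for which I need
local frames. Around $x_0\in\Mt$, choose a coordinate ball $\Omega$ with disjoint
$\G$-translates, a holomorphic frame $\mathbf e$ of $\pi^*L_0$, and a potential
$\Phi$ with $i\partial\db\Phi=\pi^*\omega$. Subtracting a pluriharmonic polynomial
and shrinking $\Omega$, we can arrange that $\Phi(x_0)=0$ and $\Phi>0$ elsewhere
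on $\bar\Omega$. The real form $A-\frac i2(\db\Phi-\partial\Phi)$ is closed, so it
equals $d\theta$ for a real function $\theta$. Then $w:=\theta+\frac i2\Phi$
satisfies $\db w=A^{0,1}$, and so
\begin{equation}\label{frame}
e^{isw}\mathbf e\ \text{ is a holomorphic frame of $L_s$, with }\
\abs{e^{isw}}^2=e^{-s\Phi}.
\end{equation}
I take all of these data to be smooth on a neighborhood of $\bar\Omega$. Fix
$\chi\in\C_{\mathrm c}^\infty(\Omega)$ equal to $1$ near $x_0$, and let $u_s$ be
$\chi e^{isw}\mathbf e$ divided by its $L^2$ norm.

\begin{lem}\label{peak}
As $s\to\infty$, $\norm{\db u_s}\to0$, and $\norm{T_s(f)}\to\norm f_\infty$ for
every $f\in\C(\M)$.
\end{lem}
\begin{proof}
Outside any given neighborhood of $x_0$, we have $\Phi\geq2\delta$ for some
$\delta>0$, whereas $\Phi\leq\delta$ on a smaller neighborhood. Hence both
$\abs{u_s}^2$ and $\abs{\db u_s}^2$ are $O(e^{-s\delta})$ outside the given
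neighborhood. Since $\db u_s=0$ near $x_0$, it follows that $\norm{\db u_s}\to0$
and $\ip{u_s}{fu_s}\to f(x_0)$. By \eqref{hormander}, $\norm{u_s-\Pi_su_s}\to0$,
so $\ip{u_s}{T_s(f)u_s}\to f(x_0)$. Choose $x_0$ where $\abs f$ is largest. The
opposite bound, $\norm{T_s(f)}\leq\norm f_\infty$, is trivial.
\end{proof}

\section{Morita Equivalence}\label{morita}
The algebra $\K(\h)\otimes\B_s$ is the algebra of compact operators on the Hilbert
$\B_s$-module $\h\otimes\B_s$, and by Lem.~\ref{projection} it contains $\Pi_s$.

\begin{definition}
$\Hi_s:=\Pi_s(\h\otimes\B_s)$.
\end{definition}
The map $u\otimes b\mapsto u\otimes b\delta_e$ embeds $\h\otimes\B_s$ in $L^2$,
and $\Hi_s$ consists of the elements whose images are holomorphic. It is the
module denoted by the same symbol in \cite{haw}. Being the range of a compact
projection over a unital algebra, it is finitely generated and projective, and
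\[
\K_{\B_s}(\Hi_s)=\Pi_s(\K(\h)\otimes\B_s)\Pi_s .
\]

\subsection{Density}
It is no harder to treat an interval of parameters than a single one. For a
compact interval $J\subset(\kappa,\infty)$, let $\Tc_J$ be the closed
\emph{linear} span of the families $h(s)T_s(f)$, with $h\in\C(J)$ and
$f\in\C(\M)$.

\begin{thm}\label{density}
$\Tc_J=\Pi\Sc_J\Pi$. In particular, for every $s>\kappa$, the image of $T_s$ is
dense in $\A_s$ and
\[
\A_s=\K_{\B_s}(\Hi_s).
\]
\end{thm}
\begin{proof}
Lemma~\ref{projection} gives $\Tc_J\subseteq\Pi\Sc_J\Pi$. For the reverse
inclusion, define for each $x\in\Mt$ a family of operators
\[
E_x:L^2\to l^2(\G),\qquad E_x\psi:=\big((U_\g^*\Pi_s\psi)(x)\big)_{\g\in\G},
\]
using a unit vector to identify the fiber at $x$ with $\co$. Over a ball $\Omega$
as in \eqref{frame}, use $\mathbf e/\abs{\mathbf e}$. Then
\[
x\mapsto\tilde E_x\psi,\qquad
\tilde E_x:=e^{-isw(x)}\abs{\mathbf e(x)}^{-1}E_x,
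\]
has holomorphic components. Since the translates of $\Omega$ are disjoint, its
norm in $L^2(\Omega,l^2(\G))$ is at most $C\norm\psi$, with $C$ independent of
$s\in J$. By the Cauchy estimates, $\tilde E_x$ is bounded and is given near the
center of $\Omega$ by a power series in $x$ that converges in the norm of
families.

For $\rho\in\C_{\mathrm c}(\Mt)$, comparison of quadratic forms shows that
\[
\int_{\Mt}\rho(x)E_x^*E_x\,dx=T_s\Big(\sum_\g\g^*\rho\Big).
\]
Letting $\rho$ approximate a point mass, we find that $E_x^*E_x\in\Tc_J$ for every
$x$.

Now polarize. Since $\Tc_J$ is a $\C(J)$-module, it contains $E_y^*E_x$ if and
only if it contains $\tilde E_y^*\tilde E_x$. If $\ell$ is a bounded linear
functional on the space of bounded families, and $\ell$ annihilates $\Tc_J$, then
$\ell(\tilde E_y^*\tilde E_x)$ is holomorphic in $(x,\bar y)$. When $x$ and $y$
are in the same ball, this function vanishes for $x=y$, and hence identically. By
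the Hahn-Banach theorem, the interior of
\[
\{(x,y)\in\Mt\times\Mt\mid E_y^*E_x\in\Tc_J\}
\]
is nonempty. The identity theorem, applied to the same functions on products of
two balls, shows that this interior is closed. As $\Mt$ is connected,
$E_y^*E_x\in\Tc_J$ for all $x$ and $y$.

Finally, $V_v^*\Pi_s=\int\overline{v(x)}E_x\,dx$ for compactly supported $v$, as
one sees by taking components. So for $u,v\in\h$, eq.~\eqref{rankone} gives
\[
\Pi_s\big(\kb uv\otimes[g]_s\big)\Pi_s
=\iint e^{is\phi_g(y)}(g^*u)(y)\,\overline{v(x)}\;E_y^*E_x\,dx\,dy .
\]
The integrand is an integrable function with values in $\Tc_J$. The families
$\kb uv\otimes[g]$ densely span $\Sc_J$ over $\C(J)$, so
$\Pi\Sc_J\Pi\subseteq\Tc_J$.

Taking $J=\{s\}$ shows that the closure of the image of $T_s$ is the \cs-algebra
$\K_{\B_s}(\Hi_s)$, which must then be $\A_s$.
\end{proof}

\subsection{Fullness}
Take the peak sections $u_s$ with $\Omega\subset F$. By Lem.~\ref{peak}, there is
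an $s_1>\kappa$ such that $t^{-1}\norm{\db u_s}^2\leq\frac12$ for $s\geq s_1$.

\begin{lem}\label{full}
For $s\geq s_1$, we have $V_{u_s}^*\Pi_sV_{u_s}\geq\frac12$. Hence $\Hi_s$ is
full, and $\A_s$ is Morita equivalent to $\B_s$.
\end{lem}
\begin{proof}
The translates of $u_s$ have disjoint supports. So $V_{u_s}$ is an isometry, and
$\norm{\db V_{u_s}\eta}=\norm{\db u_s}\norm\eta$ for finitely supported $\eta$.
By \eqref{hormander}, $\norm{(1-\Pi_s)V_{u_s}}^2\leq\frac12$, which is the
inequality. Its left side is the $\B_s$-valued inner product of
$\Pi_s(u_s\otimes1)$ with itself. Thus the inner products in $\Hi_s$ include an
invertible element.
\end{proof}

\section{Quantization}\label{quantization}
Call a finite sum of families $h(s)T_s(f_1)\dotsm T_s(f_k)$ a \emph{polynomial
section}, where $k\geq1$, $f_j\in\C(\M)$, and $h$ is continuous on
$(\kappa,\infty]$. These form a $*$-algebra.

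\begin{lem}\label{norms}
For a polynomial section $a$, the function $s\mapsto\norm{a_s}$ is lower
semicontinuous on $(\kappa,\infty]$. It is continuous at $\infty$ and at every
tame $s$.
\end{lem}
\begin{proof}
Over a compact interval $J\subset(\kappa,\infty)$, $a$ belongs to $\Sc_J$ by
Lem.~\ref{projection}, so Lem.~\ref{criterion} applies. As $s\to\infty$,
Lem.~\ref{product} gives $\norm{T_s(f)T_s(g)-T_s(fg)}\to0$ for $\C^2$ functions,
and hence for continuous ones, since $T_s$ is contractive. Therefore
$\norm{a_s-T_s(a_\infty)}\to0$, and $\norm{a_s}\to\norm{a_\infty}$ by
Lem.~\ref{peak}.
\end{proof}

\begin{thm}\label{main}
Let $s_0>\kappa$ and identify $\hbar=s^{-1}$.
\begin{enumerate}
\item Suppose that $\G$ is exact, or just that every $s>\kappa$ is tame. Then there
is a unique continuous field over $(\kappa,\infty]$ with fibers $\A_s$ in which
every $T(f)$ is a continuous section. Over $[s_0,\infty]$, $T$ is a strict
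quantization of $\M$.
\item For arbitrary $\G$ and any $\epsilon>0$, there is a closed set
$I\subseteq[s_0,\infty]$, containing $\infty$ and with complement of Lebesgue
measure less than $\epsilon$, over which such a field exists and is unique. Over
$I$, $T$ is a strict quantization of $\M$.
\end{enumerate}
In both cases, $\A_s=\K_{\B_s}(\Hi_s)$ for finite $s$, and for $f,g\in\C^2(\M)$,
\[
\norm{[T_s(f),T_s(g)]-i\hbar T_s(\{f,g\})}=O(\hbar^2).
\]
\end{thm}
\begin{proof}
The last two statements are Thm.~\ref{density} and Lem.~\ref{product}.

Suppose that $I\subset(\kappa,\infty]$ is compact and accumulates at $\infty$, and
that the norm of each polynomial section restricts to a continuous function on
$I$. The uniform closure of the polynomial sections over $I$ is a \cs-algebra and
a $\C(I)$-module. It maps onto every $\A_s$ and its norm functions are continuous,
so it defines a continuous field. Any other field in which the $T(f)$ are
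continuous contains the polynomial sections. These are dense in each fiber, and so
dense among its sections by a partition of unity. This proves uniqueness.

The first two axioms of strict quantization hold by the definition of $\A_s$. For
the third, consider $\hbar^{-1}[T(f),T(g)]-iT(\{f,g\})$, extended by $0$ at
$\hbar=0$. It is a continuous section away from $0$ and its norm is $O(\hbar)$, so
it is a uniform limit of continuous sections.

It remains to produce $I$. In case (1), Lemmas~\ref{exact} and \ref{norms} allow
$I=[s_0,\infty]$ for every $s_0>\kappa$, and these fields are compatible by
uniqueness. In case (2), choose a sequence $a_1,a_2,\dots$ that is uniformly dense
among the polynomial sections over $[s_0,\infty]$. The norm of $a_j$ is lower
semicontinuous, hence measurable. By Lusin's theorem it is continuous on a closed
set $I_j\subseteq[s_0,\infty)$ whose complement has measure less than
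$2^{-j}\epsilon$. All the norms are continuous at $\infty$, so
$I=\{\infty\}\cup\bigcap_jI_j$ will do.
\end{proof}

The hypothesis of tameness in (1) is not a product of the method.

\begin{prop}\label{converse}
Let $s_*>s_1$. The norms of all polynomial sections are continuous at $s_*$ if and
only if $s_*$ is tame.
\end{prop}
\begin{proof}
One direction is in Lem.~\ref{norms}. For the other, let $J\subset[s_1,\infty)$ be
a compact interval with $s_*$ in its interior, and let $b\in\B_J$ vanish at $s_*$.
The family
\[
a_s:=\Pi_s\big(\kb{u_s}{u_s}\otimes b_s\big)\Pi_s
=(\Pi_sV_{u_s})\,b_s\,(\Pi_sV_{u_s})^*
\]
belongs to $\Pi\Sc_J\Pi=\Tc_J$. It is thus a uniform limit of polynomial sections,
and $\norm{a_s}\to\norm{a_{s_*}}=0$ as $s\to s_*$. By Lem.~\ref{full},
$\norm{b_s}\leq2\norm{a_s}\to0$. Lemma~\ref{criterion}, applied to $\B_J$, shows
that $s_*$ is tame.
\end{proof}

\section{Conclusions}
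The covering construction needs little more than the Bochner-Kodaira formula. That
formula gives a spectral gap, which puts $\Pi_s$ in $\K(\h)\otimes\B_s$
(Lem.~\ref{projection}). It also controls the classical limit
(Lemmas~\ref{product} and \ref{peak}). Polarization then shows that the Toeplitz
operators fill the corner cut out by $\Pi_s$ (Thm.~\ref{density}). I have not
considered the more general quantization bundles of \cite{haw}, or the index
computations there; the covering construction does not need them.

What is left is a question about groups. By Prop.~\ref{converse}, any proof that
the Toeplitz algebras are continuous on a whole interval $0\leq\hbar\leq\hbar_0$
must also prove that the algebras $\mathrm C^*_{\mathrm r}(\G,e^{isc})$ are
continuous for large $s$. They are continuous when $\G$ is exact
(Lem.~\ref{exact}), and also when $\G$ has the rapid decay property
\cite[Prop.~5.6]{sto}, so Thm.~\ref{main}(1) applies in both cases. I do not know
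whether they are continuous for the fundamental group of every compact K\"ahler
manifold to which the construction applies.

\begin{thebibliography}{99}

\bibitem{bmmp} T.~Barron, X.~Ma, G.~Marinescu, M.~Pinsonnault,
Semi-classical properties of Berezin-Toeplitz operators with $\C^k$-symbol,
\emph{J. Math. Phys.} \textbf{55} (2014), 042108.

\bibitem{ber} F.~A.~Berezin, Quantization,
\emph{Math. USSR Izv.} \textbf{8} (1974), 1109--1165.

\bibitem{bgv} N.~Berline, E.~Getzler, M.~Vergne,
\emph{Heat Kernels and Dirac Operators}, Springer, 1992.

\bibitem{bms} M.~Bordemann, E.~Meinrenken, M.~Schlichenmaier,
Toeplitz quantization of K\"ahler manifolds and $gl(N)$, $N\to\infty$ limits,
\emph{Comm. Math. Phys.} \textbf{165} (1994), 281--296.

\bibitem{bo} N.~P.~Brown, N.~Ozawa,
\emph{\cs-Algebras and Finite-Dimensional Approximations},
Amer. Math. Soc., 2008.

\bibitem{cp} L.~Charles, L.~Polterovich,
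Sharp correspondence principle and quantum measurements, arXiv:1510.02450.

\bibitem{ctwy} X.~Chen, R.~Tessera, X.~Wang, G.~Yu,
Metric sparsification and operator norm localization,
\emph{Adv. Math.} \textbf{218} (2008), 1496--1511.

\bibitem{che} P.~R.~Chernoff,
Essential self-adjointness of powers of generators of hyperbolic equations,
\emph{J. Funct. Anal.} \textbf{12} (1973), 401--414.

\bibitem{eng} M.~Engli\v s,
Density of algebras generated by Toeplitz operators on Bergman spaces,
\emph{Ark. Mat.} \textbf{30} (1992), 227--243.

\bibitem{ghw} E.~Guentner, N.~Higson, S.~Weinberger,
The Novikov conjecture for linear groups,
\emph{Publ. Math. IH\'ES} \textbf{101} (2005), 243--268.

\bibitem{haw} E.~Hawkins, Quantization of multiply connected manifolds,
arXiv:math/0304246 (2003). All references to its statements and proofs are to
this arXiv text.

\bibitem{kw} E.~Kirchberg, S.~Wassermann,
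Exact groups and continuous bundles of \cs-algebras,
\emph{Math. Ann.} \textbf{315} (1999), 169--203.

\bibitem{kl} S.~Klimek, A.~Lesniewski,
Quantum Riemann surfaces for arbitrary Planck's constant,
\emph{J. Math. Phys.} \textbf{37} (1996), 2157--2165.

\bibitem{kmm} Yu.~A.~Kordyukov, X.~Ma, G.~Marinescu,
Generalized Bergman kernels on symplectic manifolds of bounded geometry,
arXiv:1806.06401.

\bibitem{kms} Yu.~A.~Kordyukov, V.~Mathai, M.~Shubin,
Equivalence of spectral projections in semiclassical limit and a vanishing theorem
for higher traces in $K$-theory, arXiv:math/0305189.

\bibitem{nn} T.~Natsume, R.~Nest, Topological approach to quantum surfaces,
\emph{Comm. Math. Phys.} \textbf{202} (1999), 65--87.

\bibitem{nnp} T.~Natsume, R.~Nest, I.~Peter,
Strict quantizations of symplectic manifolds,
\emph{Lett. Math. Phys.} \textbf{66} (2003), 73--89.

\bibitem{osa} D.~Osajda,
Small cancellation labellings of some infinite graphs and applications,
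\emph{Acta Math.} \textbf{225} (2020), 159--191.

\bibitem{oza} N.~Ozawa, Amenable actions and exactness for discrete groups,
\emph{C. R. Acad. Sci. Paris S\'er. I} \textbf{330} (2000), 691--695.

\bibitem{rad} F.~R\u adulescu,
The $\G$-equivariant form of the Berezin quantization of the upper half plane,
\emph{Mem. Amer. Math. Soc.} \textbf{133} (1998), no.~630.

\bibitem{roe} J.~Roe,
\emph{Index Theory, Coarse Geometry, and Topology of Manifolds},
CBMS Regional Conference Series 90, Amer. Math. Soc., 1996.

\bibitem{sak} H.~Sako,
Property A and the operator norm localization property for discrete metric spaces,
\emph{J. Reine Angew. Math.} \textbf{690} (2014), 207--216.

\bibitem{sto} T.~Stoiber,
Spectral continuity for \'etale groupoids with the rapid decay property,
arXiv:2509.24145.

\bibitem{tia} G.~Tian,
On a set of polarized K\"ahler metrics on algebraic manifolds,
\emph{J. Differential Geom.} \textbf{32} (1990), 99--130.

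\end{thebibliography}
\end{document}
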